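\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
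\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Visualizing Sha in quotients of modular jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jetchev and Stein conjectured that every element of the Shafarevich--Tate group of an elliptic curve over $\QQ$ is visible in a quotient of some modular jacobian $J_0(M)$. We prove this for every elliptic curve of analytic rank at most one, with no condition on the order of the element, on the reduction of the curve or on its Galois representations. For elements of $2$-power order we prove it for elliptic curves of any rank. We also obtain results in higher dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety over $\QQ$ and let $c\in H^1(\QQ,A)$. Following Mazur \cite{Maz}, we call $c$ \emph{visible} in an abelian variety $C\supset A$ if it dies in $H^1(\QQ,C)$. The torsor is then the fibre of $C\to C/A$ above a rational point, so a Mordell--Weil group accounts for it. Every class is visible in some Weil restriction \cite{AS}, and the interest lies in the choice of $C$. For an elliptic curve $E$, the elements of order three in $\Sha(E)$ are visible in abelian surfaces \cite{Maz}, and even in jacobians of genus $2$ curves \cite{BrD}. Surfaces do not suffice for all orders \cite{Fis}.

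The subject began with modular jacobians. Cremona and Mazur \cite{CM} found that in their tables $\Sha(E)$ is usually, but not always, visible in $J_0(N)$, where $N$ is the conductor. Jetchev and Stein \cite[Conjecture 7.1.1]{JS} conjectured that every element of $\Sha(E)$ is visible in a quotient of $J_0(M)$ for some $M$, and likewise for modular abelian varieties. They proved this for elliptic curves and elements of order $2$ or $3$. Tamiozzo \cite{Tam} treated elements of prime order $p\geq5$, in any rank, under hypotheses that include good reduction at $p$, surjectivity of the mod $p$ representation and conditions on its ramification.

We prove the conjecture for \emph{every elliptic curve of analytic rank at most one} (Theorem~\ref{thm:main}). These are the curves for which $\Sha(E)$ is known to be finite. For the $2$-primary part we prove it for \emph{every elliptic curve} (Theorem~\ref{thm:two}). For modular abelian varieties of analytic rank at most one we prove it at odd primes under a mild condition on the residual representation (Theorem~\ref{thm:higher}). The $2$-primary part uses Goldfeld's density conjecture, whose proof is contained in the recent preprints \cite{Smi,OA}. The odd part does not use it. We do not settle the odd part in rank two or more, or the version of the conjecture for $J_1(M)$.

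As in \cite{Tam}, the rational points are Heegner points on Shimura curves, and their reductions are computed by the method of Bertolini and Darmon \cite{BD}. Like Nekov\'a\v r \cite{Nek}, we give up multiplicity one and accept a bounded error. We then remove the error by writing $c$ as a large multiple of a ramified class. The idea of reaching $\Sha$ through ramified classes goes back to Kolyvagin; see \cite{McC,CW}. Here it leaves an obstruction, related to the failure of divisibility in $H^1(\QQ,A)$, which can be nonzero. We overcome it with pencils of plane cubics at $3$ and with multiquadratic twists at $2$.

\section{Modular classes}

We write $G=\Gal(\overline\QQ/\QQ)$, and $\tau\in G$ for a complex conjugation. Given a prime $p$, we write $\chi$ for the cyclotomic character and $\delta$ for Kummer maps, and we fix a generator of $\ZZ_p(1)$. Newforms have weight $2$ and trivial character.

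An abelian variety over $\QQ$ is \emph{modular} if it is a quotient of some $J_0(M)$. Equivalently, it is isogenous to a product of varieties $A_f$ attached to newforms; repetitions are allowed because of oldforms. This class contains all elliptic curves \cite{BCDT} and is closed under products, subvarieties, quotients and duals. We say that $A$ has \emph{small rank} if each $L(f,s)$ vanishes to order at most one at $s=1$. In that case $\Sha(A)$ is finite \cite{GZ,KL}.

\begin{definition}
For modular $A$, let $\Mod(A)\subset H^1(\QQ,A)$ be the set of classes that are visible in a modular abelian variety.
\end{definition}

\begin{lemma}\label{lem:push}
Let $A$ and $C$ be modular, let $M\subset C$ be a closed subgroup and let $\theta:M\to A$ be a homomorphism. If $\xi\in H^1(\QQ,M)$ maps into $\Mod(C)$, then $\theta_*\xi\in\Mod(A)$.
\end{lemma}

\begin{proof}
After enlarging $C$, we may assume that $\xi$ dies in $C$. Then $A$ embeds in $(A\times C)/\{(\theta x,-x):x\in M\}$, and $\theta_*\xi$ dies there.
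\end{proof}

It follows that $\Mod(A)$ is a group, that homomorphisms respect it, and that membership can be tested after an embedding $A\to C$. Moreover, if $B$ is modular, $P\in B(\QQ)$ and $\theta:T_pB\to A[p^m]$ is $G$-equivariant, then $\theta_*\delta(P)$ maps into $\Mod(A)$. The next lemma controls such classes at $p$.

\begin{lemma}\label{lem:local}
Let $F/\QQ_p$ be finite and let $A/F$ have good or split purely toric reduction. There is an integer $n\geq1$ with the following property. For every semistable $B/F$ with split toric part, every $P\in B(F)$, every $m$ and every equivariant $\theta:T_pB\to A[p^m]$, the class $n\theta_*\delta(P)$ dies in $H^1(F,A)$.
\end{lemma}

\begin{proof}
By Raynaud's uniformization, $B(F)$ is a quotient of $\mathcal B(F)$, where $\mathcal B/\sO_F$ is an extension of an abelian scheme by a split torus. So $P$ is the image of $P_1+P_2$, with $P_1$ an $F$-point of the torus and $P_2\in\mathcal B(\sO_F)$. The class $\delta(P_1)$ has values in a sum of copies of $\ZZ_p(1)$. Modulo $p^m$, the class $\delta(P_2)$ comes from $H^1_{\rm fl}(\sO_F,\mathcal B[p^m])$. By \cite{VZ} there is an $e$, depending only on $F$, such that $p^e$ times any homomorphism between the generic fibres of finite flat commutative group schemes over $\sO_F$ extends to $\sO_F$.

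Suppose that $A$ extends to an abelian scheme $\mathcal A$. Then $V_pA$ does not contain $\QQ_p(1)$. Otherwise, by Tate's theorem on $p$-divisible groups, the reduction of the dual variety would have infinitely many rational points. Hence $\Hom_{G_F}(\ZZ_p(1),A[p^\infty])$ is finite, which takes care of $P_1$. The class $p^e\theta_*\delta(P_2)$ maps to $H^1(F,A)$ through $H^1(\sO_F,\mathcal A)=0$.

Suppose that $A=\GG_m^d/\Lambda$. Then $H^1(F,A)$ is the kernel of
\[
\Hom(G_F,\Lambda\otimes\QQ/\ZZ)=H^2(F,\Lambda)\longrightarrow H^2(F,\GG_m^d)=(\QQ/\ZZ)^d .
\]
The character given by $P_1$ is killed by $\#\mu_{p^\infty}(F)$, and $p^e$ times the one given by $P_2$ is unramified. On unramified characters the displayed map is induced by the valuation $\Lambda\to\ZZ^d$, so it has finite kernel there.
\end{proof}

If $\ell\neq p$ is a prime of good reduction, with Frobenius element $\Fr_\ell$, then evaluation on a generator of tame inertia gives
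\[
H^1(\QQ_\ell,A)[p^m]\simeq H^1(\QQ_\ell,A[p^m])/H^1_{\rm ur}\simeq\{t\in A[p^m]:\Fr_\ell\, t=\ell t\}.
\]
We call $t$ the \emph{residue} of the class. Up to sign, its Tate pairing with an unramified class $b$ is the Weil pairing $\langle t,b(\Fr_\ell)\rangle$.

\begin{definition}
A pair $(\sigma,t)\in G\times T_pA$ is \emph{admissible} if $t\in(\sigma-1)V_pA$ and $\sigma t=\chi(\sigma)t$.
\end{definition}

\section{Points on Shimura curves}\label{sec:shimura}

In this section $A=A_f$ has small rank, and is chosen in its isogeny class so that the ring of integers of the coefficient field acts on it. Fix a prime $\fp\mid p$ of that ring, with completion $\sO$. Put $T=T_\fp A$ and $V=T\otimes\QQ$. The representation $V$ is absolutely irreducible, has determinant $\chi$, and $\Fr_n$ has trace $a_n=a_n(f)$.

Let $N$ be a common multiple of $36$ and the level of $f$. Let $K$ be an imaginary quadratic field in which the primes dividing $Np$ split, such that $L(f/K,s)$ has a simple zero at $s=1$. Such fields exist, and can be required to split any further finite set of primes \cite{FH}. Note that $K$ is linearly disjoint from $\QQ(A[p^\infty])$. Fix a prime $r\nmid Np$ and put $h=T_r-r-1$. This Hecke operator takes divisors to divisors of degree zero, and $a_r-r-1\neq0$.

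Let $\pi:J_0(N)\to A$ be a Hecke-equivariant surjection, and let $D$ be the sum of the conjugates over $K$ of a Heegner point on $X_0(N)$. By \cite{GZ}, the point $y_0=\pi(hD)\in A(K)$ has infinite order. Choose $\epsilon=\pm1$ such that $y=y_0+\epsilon\tau y_0$ has infinite order. The image of $G_K$ contains a homothety other than $1$ \cite{Bog}. Hence $\delta(y)\in H^1(K,T)$ has nonzero restriction to the kernel of the action of $G_K$ on $T$. The values of this restriction span $V$, so we can fix $g$ in that kernel with
\[
w:=\delta(y)\big((\tau g)^2\big)=(1+\epsilon\tau)\,\delta(y)(g)\neq0 .
\]
We have $\tau w=\epsilon w$. Fix an $\sO$-linear map $\lambda:T\to\sO$ with $\lambda(w)\neq0$.

Now let $m\geq1$. Choose a prime $q\nmid Npr$ with $\Fr_q$ so close to $\tau g$ that it acts as $\tau$ on $K$ and on $T/p^m$, and that $\delta(y)(\Fr_q^2)\equiv w\bmod p^m$. Let $S$ be the set of supersingular points of $X_0(N)$ in characteristic $q$. They are defined over $\FF_{q^2}$, and $\Fr_q$ permutes them by an involution $w_q$. Let $k:A(\FF_{q^2})\to T/p^m$ be the Kummer map evaluated at $\Fr_q^2$. Define
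\[
\varphi:S\to\sO/p^m,\qquad \varphi(s)=\lambda\big((1+\epsilon\tau)\,k(\pi(hs))\big),
\]
and extend it linearly to divisors. Writing $\overline D$ for the reduction of $D$, we have, for primes $n\nmid Nq$,
\begin{equation}\label{eq:phi}
\varphi\circ T_n=a_n\varphi,\qquad \varphi\circ w_q=\epsilon\varphi,\qquad\varphi(\overline D)=\lambda(w).
\end{equation}

Let $\ell\nmid Npqr$ be a prime that is inert in $K$ and satisfies $a_\ell\equiv\ell+1\bmod p^m$. Let $X$ be the Shimura curve of discriminant $q\ell$ and Eichler level $N$. Its jacobian $J$ is modular and has good reduction outside $Nq\ell$. We use the following consequences of the \v Cerednik--Drinfeld theorem; see \cite{BC}, \cite[\S\S3--4]{Rib}, \cite[\S\S5, 8, 9]{BD} and \cite[\S3]{Zha}.
\begin{enumerate}
\item For $v\in\{q,\ell\}$, the reduction of $J$ at $v$ is purely toric. Let $Y_v\subset T_pJ$ be the Tate module of the torus and $w_v$ the Atkin--Lehner involution. Then $\Fr_v$ acts as $vw_v$ on $Y_v$ and as $w_v$ on $T_pJ/Y_v$.
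\item Over $\ZZ_{\ell^2}$, the curve $X$ has a semistable model whose dual graph has vertex set $S\times\{\pm\}$. The vertex $(s,\pm)$ is joined to the $(s',\mp)$ with $s'\in T_\ell s$. The involution $w_\ell$ changes the sign, while the $T_n$ and $w_q$ act on the first coordinate as above. The model is regular, because definite Eichler orders of level divisible by $36$ have unit group $\{\pm1\}$.
\item There is a $K$-rational divisor $D'$ of CM points on $X$ that specializes to a divisor on the vertices whose projection to $S$ is $\overline D$.
\end{enumerate}

The component group $\Phi$ of $J$ at $\ell$ is the group of degree zero divisors on the vertices modulo the image of the Laplacian. Since $a_\ell\equiv\ell+1$, the function $(s,\pm)\mapsto\varphi(s)$ factors through $\Phi$. The monodromy pairing presents $\Phi\otimes\ZZ_p$ as a quotient of $Y_\ell$, so we obtain
\[
\psi:Y_\ell\longrightarrow\sO/p^m .
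\]
Let $P\in J(K)$ be the class of $hD'$. On inertia at $\ell$, the class $\delta(P)$ is the tame character times an element $z_P\in Y_\ell$ that lifts the image of $P$ in $\Phi$, up to sign. Therefore
\begin{equation}\label{eq:psi}
\psi(z_P)=\pm\nu,\qquad\text{where }\nu=(a_r-r-1)\lambda(w)\in\sO .
\end{equation}
The element $\nu$ is nonzero and independent of $m$, $q$ and $\ell$.

We now extend $\psi$ to a Galois-equivariant map. Choose $g_1,\dots,g_4\in G$ whose images form a basis of $\End(V)$. Let $\Delta\in\sO$ be the determinant of the matrix $(\tr(g_ig_j))$. It too is nonzero and independent of $m$, $q$ and $\ell$.

\begin{lemma}\label{lem:theta}
For every $t_0\in T$ there is a $G$-equivariant map $\theta:T_pJ\to T/p^m$ such that $\theta\circ w_q=\epsilon\theta$ and
\[
\theta(z)=\Delta^2\psi(z)(\Fr_\ell-1)t_0\qquad\text{for }z\in Y_\ell .
\]
\end{lemma}

\begin{proof}
Let $R\subset\End(T_pJ)$ be the $\ZZ_p$-algebra generated by $w_q$, $w_\ell$ and the $T_n$ for primes $n\nmid Npq\ell$. Over $\overline\QQ_p$, the module $T_pJ$ is a sum of two-dimensional representations. On each of them $R$ acts by scalars and $Y_\ell$ cuts out a line. By the Eichler--Shimura relation and Chebotarev's theorem, the trace of $x\in G$ on these representations is given by an element $\tr(x)\in R$. We extend $\tr$ linearly to $R[G]$. By \eqref{eq:phi} and continuity, $\psi$ carries the action of $\tr(x)$ to multiplication by the trace of $x$ on $T$. It carries $w_\ell$ to $1$ and $w_q$ to $\epsilon$. We use the same symbol for an expression in traces and for its value on $T$.

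Let $(b_{ij})$ be the adjugate of the symmetric matrix $(\tr(g_ig_j))$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
\Delta x=\sum_{i,j}b_{ij}\,\tr(xg_j)\,g_i .
\end{equation}
This is a polynomial identity for $2\times2$ matrices, so it holds on both $T_pJ$ and $T$.

By (1), the operator $\Fr_\ell-w_\ell$ maps $T_pJ$ into $Y_\ell$. Put $\mu=\psi\circ(\Fr_\ell-w_\ell)$ and
\[
\theta(z)=\Delta\sum_{i,j}b_{ij}\,\mu(g_jz)\,g_it_0 .
\]
Clearly $\theta\circ w_q=\epsilon\theta$. For $x\in G$, apply \eqref{eq:cramer} to $g_jx$ on $T_pJ$ in $\theta(xz)$, and to $xg_i$ on $T$ in $x\theta(z)$. Both expressions become
\[
\sum_{i,j,k,l}b_{ij}b_{kl}\,\tr(g_jxg_l)\,\mu(g_kz)\,g_it_0 ,
\]
so $\theta$ is equivariant.

On each two-dimensional summand, $(\Fr_\ell-w_\ell)g_j$ has image in the line cut out by $Y_\ell$, so it acts on that line by its trace. Hence $\mu(g_jz)=\tr((\Fr_\ell-1)g_j)\psi(z)$ for $z\in Y_\ell$. The formula for $\theta(z)$ now follows from \eqref{eq:cramer} with $x=\Fr_\ell-1$.
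\end{proof}

\begin{prop}\label{prop:bounded}
Let $(\sigma_i,t_i)$ be finitely many admissible pairs, with $t_i\in T$ and each $\sigma_i$ nontrivial on $K$. There is a constant $e$ such that the following holds for every $m$. Let $\ell_i$ be distinct primes, outside a finite set depending on $m$, such that $\Fr_{\ell_i}$ acts as $\sigma_i$ on $K$ and on $T/p^m$. Let $x\in H^1(\QQ,A)$ be a $\fp$-primary class that has residue $t_i\bmod p^m$ at each $\ell_i$ and is trivial at all other places. Then $p^ex\in\Mod(A)+\Sha(A)$.
\end{prop}

\begin{proof}
We may assume that all $t_i$ are nonzero. Then $\sigma_i$ has eigenvalues $\chi(\sigma_i)$ and $1$ on $V$, so $a_{\ell_i}\equiv\ell_i+1\bmod p^m$. Since $t_i\in(\sigma_i-1)V$, there are $e_1$ and $t_i'\in T$, independent of $m$, with
\[
p^{e_1}t_i=2\Delta^2\nu(\sigma_i-1)t_i' .
\]
Carry out the construction above with $\ell=\ell_i$ and $t_0=\pm t_i'$, using the same $q$ for all $i$. Let $\kappa_i\in\Mod(A)$ be the image of $\theta_*\delta(P+\tau P)$. The point $\tau P=\Fr_\ell P$ gives the element $w_\ell z_P$ of $Y_\ell$. So by \eqref{eq:psi} and Lemma~\ref{lem:theta}, the residue of $\kappa_i$ at $\ell_i$ is $p^{e_1}t_i$. The residue at $q$ lies in $\theta(Y_q)$, on which $\tau$ acts as $q\epsilon=-\epsilon$. At the other finite primes not dividing $Np$, the class $\kappa_i$ is trivial.

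At the places dividing $Np\infty$, the local classes are killed by a power of $p$ that is independent of $m$. For $v\neq p$ this holds because $H^1(\QQ_v,A)[p^\infty]$ is finite. At $p$, the newforms occurring in the various $J$ have bounded conductor, and hence only finitely many inertial types. So all these $J$, as well as $A$, become semistable with split toric part over a single finite extension $F/\QQ_p$. The reduction of $A$ over $F$ is good or purely toric. Lemma~\ref{lem:local} and corestriction give the bound.

Thus, for some $e_2$ independent of $m$, the class $x'=p^{e_2}(p^{e_1}x-\sum\kappa_i)$ is trivial outside $q$. Its residue $\rho\in T/p^m$ at $q$ satisfies $\tau\rho=-\epsilon\rho$. Fix a polarization of $A$. Global reciprocity over $K$, applied to $x'$ and the multiples of $y$ by endomorphisms, shows that $\rho$ is orthogonal to $\sO w$ modulo $p^m$. The Weil pairing on $T$ is the trace of a nonzero alternating $\sO$-bilinear form, and $w$ is a fixed nonzero vector with $\tau w=\epsilon w$. Hence $\rho$ is killed by some $p^{e_3}$ independent of $m$, and $p^{e_3}x'\in\Sha(A)$.
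\end{proof}

\section{A criterion for visibility}

Let $A$ be any modular abelian variety of small rank. Put $W=A^\vee[p^\infty]$, and let $\Sel\subset H^1(\QQ,W)$ be the $p^\infty$-Selmer group of $A^\vee$. For an admissible pair $(\sigma,t)$, the Weil pairing $\langle t,s(\sigma)\rangle\in\QQ_p/\ZZ_p$ depends only on the class of the cocycle $s$.

\begin{definition}
A class $s\in\Sel$ is \emph{hidden} if $\langle t,s(\sigma)\rangle=0$ for all admissible pairs $(\sigma,t)$.
\end{definition}

We write $[c,s]$ for the Cassels--Tate pairing of $c\in\Sha(A)$ with the image of $s$ in $\Sha(A^\vee)$.

\begin{prop}\label{prop:criterion}
Let $c\in\Sha(A)[p^\infty]$ satisfy $[c,s]=0$ for all hidden $s$. Then $c\in p^j\Mod(A)$ for every $j\geq0$.
\end{prop}

\begin{proof}
The Pontryagin dual of $\Sel$ is a finitely generated $\ZZ_p$-module. By duality, there are finitely many admissible pairs with
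\begin{equation}\label{eq:functional}
[c,s]=\sum_i\langle t_i,s(\sigma_i)\rangle\qquad\text{for all }s\in\Sel .
\end{equation}
Fix an isogeny from $A$ to a product of varieties $A_f$ as in Section~\ref{sec:shimura}. The field $\Omega$ cut out by $W$ and $\Sel$ is ramified at only finitely many primes. Choose the fields $K$ for the various $f$ in turn, each split at all primes that ramify in $\Omega$ or in the earlier ones. After multiplying the $\sigma_i$ by elements of $G_\Omega$, we may then assume that they are nontrivial on all these fields.

Let $m$ be large enough that $p^m$ kills $\Sha(A)[p^\infty]$. Choose distinct large primes $\ell_i$ such that $\Fr_{\ell_i}$ agrees with $\sigma_i$ on the fields $K$, on the $p^m$-torsion of all varieties involved, and on the finite group $\Sel_{p^m}(A^\vee)$. Let $x_i\in H^1(\QQ_{\ell_i},A)[p^m]$ have residue $t_i$. By \eqref{eq:functional}, the sum of the Tate pairings of the $x_i$ with $b\in\Sel_{p^m}(A^\vee)$ is $\pm[c,b]$. In particular it vanishes if $b$ comes from $A^\vee(\QQ)$. Since $\Sha(A)$ is finite, the sequence
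\[
H^1(\QQ,A)\to\bigoplus_vH^1(\QQ_v,A)\to\Hom(A^\vee(\QQ),\QQ/\ZZ)
\]
is exact \cite[I, \S6]{Mil}. So there is a $p$-primary class $x$ whose local components are $x_i$ at $\ell_i$ and zero elsewhere.

Now $p^mx\in\Sha(A)$. By the definition of the Cassels--Tate pairing for a class divisible by $p^m$ (see the proof of \cite[I, 6.9]{Mil}), the value $[p^mx,b]$ is, up to sign, the same sum of Tate pairings. The pairing is nondegenerate, so $c=\pm p^mx$.

Apply Proposition~\ref{prop:bounded} to the $\fp$-primary components of the images of $x$ in the $A_f$, and return to $A$ by an isogeny. As $\Sha(A)$ is finite, we find $p^ex\in\Mod(A)$ with $e$ independent of $m$. Hence $c\in p^{m-e}\Mod(A)$ for all large $m$.
\end{proof}

To study hidden classes, let $\sG$ be the image of $G$ acting on $T_pA$, and let $G_0$ be the kernel. For $s\in H^1(\QQ,W)$, the group $N(s)=s(G_0)$ is a Galois submodule of $W$. It vanishes exactly when $s$ comes from $H^1(\sG,W)$. In that case, by Sah's lemma, $s$ is killed by $z-1$ for every central $z\in\sG$.

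\begin{lemma}\label{lem:hidden}
If $s$ is hidden, then $N(s)$ is orthogonal to $t$ for every admissible pair $(\sigma,t)$. In particular, if $\sigma$ acts on $T_pA$ as an involution and $\chi(\sigma)=-1$, then $\sigma$ acts as $-1$ on $N(s)$.
\end{lemma}

\begin{proof}
For $g\in G_0$ the pair $(\sigma g,t)$ is also admissible, and $\langle t,s(\sigma g)-s(\sigma)\rangle=\langle t,s(g)\rangle$. For the second statement, let $t$ run through $(\sigma-1)T_pA$.
\end{proof}

The trace operators $x+\chi(x)x^{-1}$, for $x\in G$, generate a commutative algebra $R$ acting on $T_pA$. By Faltings' theorem it lies in $\End(A)\otimes\ZZ_p$. The groups $T_pA$, $W$, $\Sel$ and $\Sha(A)[p^\infty]$ decompose according to the maximal ideals $\fm$ of $R$, compatibly with the pairings. The discussion above applies to each component. Let $\overline\rho_\fm$ be the semisimple two-dimensional residual representation attached to $\fm$.

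\begin{theorem}\label{thm:higher}
Let $A$ be a modular abelian variety of small rank and let $p$ be odd. Suppose that the image of $\overline\rho_\fm$ contains $-1$, or that $p\geq5$ and $\overline\rho_\fm$ is irreducible. Then $\Sha(A)[\fm^\infty]\subset\Mod(A)$.
\end{theorem}

\begin{proof}
In both cases the image of $\overline\rho_\fm$ contains a scalar $\zeta\neq1$. Indeed, in the second case it would otherwise be an irreducible subgroup of $\mathrm{PGL}_2(\overline\FF_p)$ with a cyclic quotient of order $p-1\geq4$, contrary to Dickson's classification. Lift $\zeta$ to an element $z$ of order prime to $p$ in the image of $G$ on the $\fm$-component. Then $z$ is central and $z-1$ is invertible. If $\zeta=-1$, then $z=-1$.

Let $s$ be a hidden class in the $\fm$-component. By Lemma~\ref{lem:hidden}, $\tau$ acts as $-1$ on $N(s)$. In the first case so does $-\tau$. In the second case $\tau$ has a nonzero fixed vector in every simple subquotient of that component of $W$. Either way $N(s)=0$. Sah's lemma gives $s=0$, and Proposition~\ref{prop:criterion} applies.
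\end{proof}

\section{Pencils of cubics}

Let $E/\QQ$ be any elliptic curve and put $M=E[3]$. We call $\xi\in H^1(\QQ,M)$ \emph{isotropic} if $\xi\cup\xi=0$ in the Brauer group. This is equivalent to the vanishing of the obstruction map of \cite{ON}, so an isotropic class is represented by a plane cubic. Mazur's pencil through the flexes of this cubic has a smooth member with a rational point; see \cite{Maz} and \cite[\S3]{BrD}. The jacobian $E'$ of that member satisfies $E'[3]\simeq M$, and $\xi$ dies in $H^1(\QQ,E')$. By Lemma~\ref{lem:push}, isotropic classes map into $\Mod(E)$.

We shall need classes of order three that are not locally soluble, and these need not be isotropic.

\begin{prop}\label{prop:three}
The isotropic classes generate $H^1(\QQ,M)$. Consequently $H^1(\QQ,E)[3]\subset\Mod(E)$.
\end{prop}

\begin{proof}
Let $L=\QQ(M)$ and $H_0=H^1(\Gal(L/\QQ),M)$. Let $\Sigma$ be a finite set of places containing $3$, $\infty$ and the bad primes, and let $H_\Sigma$ be the group of classes unramified outside $\Sigma$. Suppose that isotropic classes $\eta_v\in H^1(\QQ_v,M)$ are given for $v\in\Sigma$, and that the functional
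\[
\Lambda(s)=\sum_{v\in\Sigma}\mathrm{inv}_v(\eta_v\cup s)
\]
on $H_\Sigma$ vanishes on $H_0$. We claim that there is an isotropic global class $\eta$ with these components that is ramified at no more than one prime outside $\Sigma$.

Choose $t\in M$ spanning a line that is not Galois stable. If $\langle t,s(G_L)\rangle=0$, then the submodule $s(G_L)$ lies in that line, so $s\in H_0$. The functionals $s\mapsto\langle t,s(g)\rangle$ with $g\in G_L$ form a group, so $\Lambda$ is one of them. Let $w\notin\Sigma$ be a prime whose Frobenius agrees with the corresponding $g$ on $M$ and $H_\Sigma$. Then $\Lambda$ kills every class in $H_\Sigma$ that is trivial at $w$. Poitou--Tate duality gives $\eta\in H_{\Sigma\cup\{w\}}$ with the prescribed components. It is isotropic at all places other than $w$, hence globally by reciprocity. This proves the claim.

Suppose that $H_0\neq0$. Then $\Gal(L/\QQ)$ has elements of order $3$. Call a good prime $v_0\neq3$ \emph{special} if its Frobenius is such an element. For special $v_0$, the space $H^1(\QQ_{v_0},M)$ is a hyperbolic plane. Restriction to a Sylow subgroup shows that $H_0$ maps isomorphically onto its unramified line. So the condition on $\Lambda$ can always be met by adding any special prime $v_0$ to $\Sigma$, with a suitable $\eta_{v_0}$ on the other isotropic line.

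Now let $\xi$ be arbitrary. If $H_0\neq0$, choose a special prime $v_0$ at which $\xi$ is unramified. The claim, applied with the help of a second special prime, gives an isotropic class that agrees with $\xi$ at $v_0$. After subtracting it, we may assume that $\xi$ is trivial at $v_0$.

Choose $\Sigma$ with $\xi\in H_\Sigma$ and $v_0\notin\Sigma$. Each $H^1(\QQ_v,M)$ contains the Kummer image as a lagrangian subspace, so it is a sum of two isotropic subspaces. Hence we can choose isotropic $\eta_v$, for $v\in\Sigma$, with $\xi_v-\eta_v$ isotropic. Add $v_0$ to $\Sigma$ if $H_0\neq0$, and apply the claim. Then $\xi-\eta$ is isotropic at all places but one, so it is isotropic.
\end{proof}

\section{Odd primes}

Let $E$ be an elliptic curve of small rank and let $p$ be odd. An irreducible subgroup of $\GL_2(\FF_3)$ contains $-1$. So Theorem~\ref{thm:higher} applies unless
\begin{equation}\label{eq:exceptional}
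E[p]\text{ is reducible and }-1\notin\sG .
\end{equation}

\begin{lemma}\label{lem:noncm}
Assume \eqref{eq:exceptional} and that $E$ has no complex multiplication. Then the hidden classes vanish if $p\geq5$, and are killed by $3$ if $p=3$.
\end{lemma}

\begin{proof}
By Serre's theorem $\sG$ is open in $\GL_2(\ZZ_p)$, so every $t\in T_pE$ belongs to an admissible pair. By Lemma~\ref{lem:hidden}, a hidden class $s$ is given by a cocycle on $\sG$. Moreover
\begin{equation}\label{eq:fixed}
s(\sigma)\in(\sigma-1)W\qquad\text{for all }\sigma\in\sG .
\end{equation}
This is clear if $\sigma=1$ or if $\sigma-1$ has nonzero determinant. Otherwise $(\sigma-1)W$ is the orthogonal complement of $T_pE\cap(\sigma-1)V_pE$, and \eqref{eq:fixed} is the definition of hidden.

Thus every $\sigma$ has a fixed point for the affine action $x\mapsto\sigma x+s(\sigma)$ on $W$. Stabilizers are open, so finitely many fixed points suffice. Hence $s$ comes from a class in some $H^1(\Gal(\QQ(E[p^k])/\QQ),E[p^k])$ that is trivial on all cyclic subgroups. For $p\geq5$ there are no such nonzero classes \cite{PRV}.

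Let $p=3$, and choose a basis in which $\tau=\diag(1,-1)$. By \eqref{eq:exceptional}, we have $\sG=P\rtimes\langle\tau\rangle$, where $P$ lies in a pro-$3$ Iwahori subgroup $I=U^-DU^+$. Here $D=(1+3\ZZ_3)^2$ is diagonal, and $U^+$ and $U^-$ are upper and lower unipotent. The classification of $3$-adic images \cite[Theorem 1.1.6]{RSZB}, with the tables of \cite{SZ}, shows that $\pm\sG$ has index at most $36$ in $\GL_2(\ZZ_3)$. Since $I\langle\tau\rangle$ has index $8$, we get $[I:P]\leq9$. If $P$ contains the scalar $4$, then $3s=0$ by Sah's lemma. Assume that it does not.

The group $I\cap\mathrm{SL}_2$ is generated by $U^\pm$, whose elements are inverted by $\tau$. So the $\tau$-invariant part of the Frattini quotient of $I$ is a line, which is the image of $D$ and is detected by the determinant. As $P\neq I$ is $\tau$-stable and $\det P=1+3\ZZ_3$, it lies in a $\tau$-stable subgroup $P'\supset D$ of index $3$ in $I$. Then $P'=P\langle4\rangle$ and $[P':P]=3$, and $\tau$ acts trivially on $P'/P$. It follows that $P\cap U^\pm=P'\cap U^\pm$ has index at most $3$ in $U^\pm$, and that $P\cap D$ has index $3$ in $D$. Therefore the closed subgroup $H$ generated by $\tau$, $P\cap D$ and $P\cap U^\pm$ has index at most $27/9=3$ in $\sG$. By corestriction, it suffices to show that $s$ is trivial on $H$.

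The group $P\cap D$ does not contain $4$ and has determinant $1+3\ZZ_3$. So it is defined by requiring one of the two diagonal entries to be $1$ modulo $9$. Hence $\langle\tau\rangle\times(P\cap D)$ is topologically generated by two elements $\alpha=\diag(a,1)$ and $\beta=\diag(1,d)$, with $a\neq1$ and $d\equiv-1\bmod3$. Let $W^+$ and $W^-$ be the coordinate axes. The affine fixed points of $\beta$ form a coset of $W^+$, and $\alpha$ has a fixed point on this coset. So we may assume that $s$ vanishes on $\alpha$, $\beta$ and $\tau$. For $u\in P\cap U^\pm$, condition \eqref{eq:fixed} then gives
\[
s(u)\in(u\tau-1)W\cap(u\alpha-1)W .
\]
For $u\in U^+$ this intersection is zero. For a topological generator $u=\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ of $P\cap U^-$, it consists of the elements $(0,cax)$ with $(a-1)x=0$. Such an element equals $(u-1)(ax,0)$, and $(ax,0)$ is fixed by $\alpha$, $\beta$ and $U^+$. So $s$ is a coboundary on $H$.
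\end{proof}

\begin{lemma}\label{lem:cm}
Assume \eqref{eq:exceptional} and that $E$ has complex multiplication. Then either $\Sha(E)[p]=0$, or $p=3$ and the hidden classes are killed by $3$.
\end{lemma}

\begin{proof}
Since $E[p]$ is reducible, the CM field is $K_0=\QQ(\sqrt{-p})$, with $p\in\{3,7,11,19,43,67,163\}$; see \cite[\S1]{Zyw}.

Let $p\geq7$ and put $\omega=\chi\bmod p$. The two characters of $E[p]$ have product $\omega$ and ratio $\omega^{(p-1)/2}$. Since $-1\notin\sG$, they are trivial on $\ker\omega$. So they are $\omega^i$ and $\omega^{1-i}$ with $i=(p+1)/4$. Inertia at a prime other than $p$ acts through a finite group of order prime to $p$, so $E$ has good reduction outside $p$.

The $\omega^i$- and $\omega^{1-i}$-parts of the $p$-class group of $\QQ(\mu_p)$ vanish. Indeed, $p$ is regular unless $p=67$, where only the $\omega^9$-part is nonzero. By duality and the Euler characteristic formula, the classes unramified outside $p$ form a space of dimension $1$ for the odd character and $0$ for the even one. Thus $\dim\Sha(E)[p]\leq1$. This dimension is even, so it is zero.

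Let $p=3$. Put $\sO=\ZZ_3[\sqrt{-3}]$ and $\pi=\sqrt{-3}$. The image $\sG_0$ of $G_{K_0}$ lies in $1+\pi\sO$, because $-1\notin\sG$. Suppose that $\sG_0\subset1+3\sO$. Then $E$ is isogenous to a curve $y^2=x^3+b$ whose $3$-division field $\QQ(\mu_3,\sqrt b,\sqrt[3]{4b})$ equals $\QQ(\mu_3)$. So $b$ is $16$ or $-432$ up to sixth powers, $E$ has conductor $27$, and $\Sha(E)=0$ \cite{CrM}.

Otherwise there is a $z\in\sG_0$ such that $z-1$ generates $\pi\sO$, and $W$ is an $\sO$-module. For hidden $s$, the $\sO$-module $N(s)$ lies in $W^{\tau=-1}\simeq\QQ_3/\ZZ_3$, so it is killed by $\pi$. Over $K_0$, the class $\pi s$ therefore comes from the abelian group $\sG_0$, and is killed by $z-1$. Hence $3s$ vanishes over $K_0$, and so over $\QQ$.
\end{proof}

\begin{prop}\label{prop:odd}
If $E$ has small rank and $p$ is odd, then $\Sha(E)[p^\infty]\subset\Mod(E)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:criterion}, Theorem~\ref{thm:higher} and the two lemmas, only one case remains: $p=3$, with the hidden classes killed by $3$. Let $c\in\Sha(E)[3^\infty]$. Then $3c$ is orthogonal to the hidden classes, so Proposition~\ref{prop:criterion} gives $3c=3c'$ with $c'\in\Mod(E)$. By Proposition~\ref{prop:three}, also $c-c'\in\Mod(E)$.
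\end{proof}

\section{Multiquadratic twists}

We now take $p=2$ and use the following theorem: for every elliptic curve over $\QQ$, the quadratic twists of analytic rank at most one have density one among the squarefree integers. It follows from Smith's theorem on $2^\infty$-Selmer coranks \cite{Smi} and the $2$-converse theorem of \cite{OA}. For the rank zero case of the converse see also \cite{BT}, and for other applications of simultaneous twists see \cite{Dia,Sun}.

Suppose that finitely many elliptic curves and an integer $r$ are given. Then there is a Galois extension $L/\QQ$ with group $\Gamma\simeq(\ZZ/2)^r$, unramified at $2$ and at their bad primes, such that their twists by all nontrivial characters of $\Gamma$ have small rank. To see this, adjoin one square root at a time. Each step requires a squarefree integer in the intersection of a set of positive density with finitely many sets of density one.

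\begin{lemma}\label{lem:product}
If $A$ is isogenous to a product of elliptic curves of small rank, then $\Sha(A)[2^\infty]\subset\Mod(A)$.
\end{lemma}

\begin{proof}
Let $W=A^\vee[2^\infty]$. The largest Galois submodule of $W$ on which $\tau$ acts as $-1$ is finite, because every constituent of $V_2A$ is odd and irreducible of dimension two. Choose $e$ such that $2^e$ kills this submodule and $\sG$ contains the homothety $1+2^e$ \cite{Bog}. Take $L$ as above with $r=2e+1$. Then $C=\Res_{L/\QQ}A$ is modular of small rank. The field $L$ is linearly disjoint from $\QQ(W)$, so $G$ acts on $C^\vee[2^\infty]=W\otimes\ZZ[\Gamma]$ through the full product $\sG\times\Gamma$.

Let $s$ be a hidden class for $C$. By Lemma~\ref{lem:hidden}, all the elements $(\tau,\gamma)$ act as $-1$ on $N(s)$. So $N(s)$ is killed by $2^e$ and by the augmentation ideal $\mathfrak a$ of $\ZZ[\Gamma]$. Both $1+2^e$ and $\Gamma$ are central. By Sah's lemma, $s$ is killed by $2^{2e}$ and by $\mathfrak a^2$. If $\gamma_1,\dots,\gamma_r$ is a basis of $\Gamma$, then
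\[
\sum_{\gamma\in\Gamma}\gamma=\prod_i\big(2+(\gamma_i-1)\big)\in(2^{r-1},\mathfrak a^2),
\]
so the norm element kills $s$.

Let $\iota:A\to C$ be the natural embedding. The class $s'=\iota^\vee s$ is the corestriction of $s$, and we have just shown that its restriction to $L$ is zero. Hence $s'\in\Hom(\Gamma,W^G)$. A nonzero such homomorphism is ramified at an odd prime of good reduction, whereas $s'$ is a Selmer class. So $s'=0$.

For $c\in\Sha(A)[2^\infty]$ we conclude that $[\iota c,s]=[c,s']=0$. Proposition~\ref{prop:criterion} gives $\iota c\in\Mod(C)$, and therefore $c\in\Mod(A)$.
\end{proof}

\begin{theorem}\label{thm:two}
For every elliptic curve $E/\QQ$, every element of $\Sha(E)[2^\infty]$ is visible in a quotient of some $J_0(M)$.
\end{theorem}

\begin{proof}
Let $c$ have order $2^a$, and lift it to $\xi\in\Sel_{2^a}(E)$. Take $L$ as above with $r=a+3$, and consider the exact sequence
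\[
0\to B\to\Res_{L/\QQ}E\to E\to0
\]
defined by the norm. The abelian variety $B$ is isogenous to the product of the twists of $E$ by the nontrivial characters of $\Gamma$, so Lemma~\ref{lem:product} applies to it. The norm restricts to $2^r$ on $E\subset\Res_{L/\QQ}E$, so $E[2^r]\subset B$.

Let $\xi'$ be the image of $\xi$ in $H^1(\QQ,E[2^r])$. At a place $v$, it is the Kummer class of $8P_v$ for some $P_v\in E(\QQ_v)$. Its image in $H^1(\QQ_v,B)$ is the coboundary of $8P_v$ for the sequence above. The local degrees of $L$ divide $8$, so $8P_v$ is a norm and this coboundary vanishes. Thus $\xi'$ maps into $\Sha(B)[2^\infty]\subset\Mod(B)$. Lemma~\ref{lem:push} gives $c\in\Mod(E)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $E/\QQ$ be an elliptic curve of analytic rank at most one. Then there is an embedding of $E$ in a quotient of some $J_0(M)$ in which all of $\Sha(E)$ is visible.
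\end{theorem}

\begin{proof}
By Proposition~\ref{prop:odd} and Theorem~\ref{thm:two}, the group $\Mod(E)$ contains every primary component of $\Sha(E)$. Let $c_1,\dots,c_n$ be the elements of this finite group, with $c_i$ visible in the modular variety $C_i$. The pushout of $E^n\to\prod C_i$ along the sum map $E^n\to E$ is modular and contains $E$, and every $c_i$ dies in it.
\end{proof}

\section{Examples}

Fix any elliptic curve over $\QQ$. By Theorem~\ref{thm:main} and the density theorem quoted above, the conjecture of Jetchev and Stein holds in full for a set of its quadratic twists of density one.

Next, let $A$ be a modular abelian variety of any dimension. Let $d$ be a squarefree integer with at least two odd prime factors at which $A$ has good reduction. For every odd $p$, one of these primes is different from $p$, and its inertia group contains an element acting as $-1$ on the $p$-adic Tate module of the twist $A^d$. So if $A^d$ has small rank, Theorem~\ref{thm:higher} shows that the whole odd part of $\Sha(A^d)$ lies in $\Mod(A^d)$. This includes the Eisenstein primes and the primes of additive reduction.

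Finally, consider the curve
\[
E:\ y^2=x(x+80)(x+205).
\]
Creutz \cite{Cre} showed that $\Sha(E)$ is not contained in $4H^1(\QQ,E)$. The conclusion of Proposition~\ref{prop:criterion} is therefore false for some element of $\Sha(E)[2^\infty]$, so the hypothesis on hidden classes cannot simply be dropped. That element is nevertheless visible in a modular abelian variety, by Theorem~\ref{thm:two}.

\end{document}
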